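\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[lemm]{Example}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\bC{\mathbb C}
\newcommand\TT{\mathbb T}
\newcommand\X{\mathfrak X}
\newcommand\eps{\varepsilon}
\newcommand\mer{\mathsf m}
\newcommand\lon{\mathsf l}
\newcommand\ex{\mathrm{ex}}
\DeclareMathOperator\Gr{Gr}
\DeclareMathOperator\Diff{Diff}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\lk{lk}
\DeclareMathOperator\SU{SU}
\DeclareMathOperator\SO{SO}
\DeclareMathOperator\Ad{Ad}

\begin{document}

\title{Optimal integrality conditions for nonlinear Gra\ss{}mannians
and Lichnerowicz cocycles}
\author{Claude}
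\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every closed oriented $3$-manifold $M$ and every closed $1$-manifold $S$,
we determine exactly which volume forms make the Marsden--Weinstein form on the
nonlinear Gra\ss{}mannian $\Gr^S(M)$ prequantizable. Outside an explicit list of
manifolds, this form is exact. For $M=S^3$ we compute its periods on every
connected component. In all dimensions, we show that the Lichnerowicz cocycle of
a submanifold integrates to a central extension of the group of exact
volume-preserving diffeomorphisms with no assumption on the volume. This follows
from a necessary and sufficient integrability criterion.
\end{abstract}

\tableofcontents

\section{Introduction}

Geometric quantization of a coadjoint orbit starts with an arithmetic condition:
the periods of the symplectic form must be integers. For orbits of
diffeomorphism groups these periods are hard to compute, so one usually imposes
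a sufficient condition on the underlying manifold. We ask how much of this
condition is needed for orbits formed by submanifolds of codimension two.

Throughout, $M$ is a closed, connected, oriented manifold of dimension $n\ge2$,
with a volume form $\mu$ of total volume $\vol(M)$, and $S$ is a closed oriented
manifold of dimension $n-2$. The space $\Gr^S(M)$ of oriented submanifolds of
type $S$ carries the Marsden--Weinstein symplectic form $\widetilde\mu$
\cite{MW}. Building on \cite{Br,Is,HV}, Diez, Janssens, Neeb and Vizman
\cite{DJNV} prove two theorems under the hypothesis $\vol(M)\in\Z$. The first
provides prequantum bundles over $(\Gr^S(M),\widetilde\mu)$. The second
integrates the Lichnerowicz cocycle $\psi_N(X,Y)=\int_Ni_Xi_Y\mu$ of
$N\in\Gr^S(M)$ to a central extension of the possibly disconnected group
$\Diff_{\ex}(M,\mu)$ by the circle. We find the optimal hypothesis for the
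existence of prequantum bundles when $n=3$, and we remove the hypothesis from
the integrability theorem for all $n$.

The periods of $\widetilde\mu$ form a group $d(M,S)\vol(M)\Z$, where the integer
$d(M,S)\ge0$ does not depend on $\mu$. Thus $\Gr^S(M)$ is prequantizable if and
only if
\[
d(M,S)\vol(M)\in\Z,
\]
and $\widetilde\mu$ is exact if and only if $d(M,S)=0$.

\begin{mainthm}\label{A}
Let $n=3$, and let $S$ consist of $k\ge1$ circles. If $k$ is even and $M$ is a
lens space $L(p,1)$ with $4\nmid p$, which includes $S^3$, then $d(M,S)=2$.
In every other case $d(M,S)$ is given by the following table, where $\Gamma$
denotes a finite subgroup of $\SU(2)$.
\begin{center}\normalfont
\begin{tabular}{c|p{0.76\textwidth}}
$d(M,S)$ & $M$\\ \hline
$1$ & principal circle bundles over orientable surfaces;\newline
      connected sums $\#^r(S^1\times S^2)$;\newline
      $\SU(2)/\Gamma$, where $\Gamma$ does not contain $Q_8$\\ \hline
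$2$ & circle bundles over non-orientable surfaces, with $\pi_1(M)$ infinite;\newline
      $\SU(2)/\Gamma$, where $\Gamma$ contains $Q_8$\\ \hline
$m$ & flat manifolds with holonomy group $\Z_m$, for $m=3,4,6$\\ \hline
$0$ & all other manifolds
\end{tabular}
\end{center}
\end{mainthm}

Chern and Ishida \cite[\S2.2]{CI} ask whether $\widetilde\mu$ is exact when $M$
is closed, and consider this unlikely in general. By Theorem~\ref{A}, exactness
is the rule in dimension three. A non-zero period gives a map of non-zero degree
from a circle bundle to $M$, and the targets of such maps were classified by
Kotschick and Neofytidis \cite{KN}. Our list is much shorter than theirs because
the circles have to be embedded. For instance, it omits $L(5,2)$ and all
non-flat aspherical Seifert manifolds with an exceptional fibre.

For the sphere we treat each connected component separately. Write
$d(L)\vol(M)\Z$ for the period group of the component of an oriented link $L$.
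For coprime integers $p,q$, let $\rho_{p,q}$ be the circle action
$t\cdot(z,w)=(t^pz,t^qw)$ on $S^3\subset\bC^2$.

\begin{mainthm}\label{B}
In $S^3$, the unknot has $d(L)=1$ and the Hopf links have $d(L)=2$. Let $L$ be
any other oriented link. If $L$ is isotopic to a $\rho_{p,q}$-invariant link,
and $\ell$ is the linking number of that link with a free orbit in its
complement, then
\[
d(L)=|\ell|\ \text{ for $pq$ odd},\qquad d(L)=2|\ell|\ \text{ for $pq$ even}.
\]
If $L$ is not isotopic to such a link, then $d(L)=0$.
\end{mainthm}

So the space of right-handed trefoils is prequantizable precisely when
$12\vol(S^3)\in\Z$, whereas the space of figure-eight knots is exact symplectic.
The proof uses torus decompositions in families, as in the work of Hatcher,
Budney, and Havens and Koytcheff on spaces of knots and links \cite{Ha,Bu,HK}.

For $n\ge5$ no effective analogue of Theorem~\ref{A} exists, since $d(M,S)$ is
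not computable (Proposition~\ref{undec}). We leave open the case $n=4$, as well
as the periods of individual components for the manifolds other than $S^3$ in
the first three rows of the table.

We turn to central extensions, in arbitrary dimension. For a subgroup
$\Lambda\subseteq H^{n-1}(M,\R)$, let $G_\Lambda$ be the group of endpoints of
volume-preserving isotopies with flux in $\Lambda$. It is a Lie group with
identity component $G_0=\Diff_{\ex}(M,\mu)_0$. We put
\[
\Diff_{\ex}(M,\mu):=G_{H^{n-1}(M,\Z)},
\]
which for integral $\mu$ is the group considered in \cite{DJNV}. A real
$(n-2)$-cycle $c$ defines the cocycle $\psi_c(X,Y)=\int_ci_Xi_Y\mu$. Under a
loop $\gamma$ of diffeomorphisms it sweeps out a class
$\gamma\cdot c\in H_{n-1}(M,\R)$.

\begin{mainthm}\label{C}
Let $\mu$ be any volume form and $\Delta\subset\R$ a discrete subgroup. Then
$\psi_c$ integrates to a central Lie group extension of $G_\Lambda$ by
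$\R/\Delta$ if and only if
\begin{equation}\label{crit}
\langle v,\gamma\cdot c\rangle\in\Delta\qquad
\text{for all } v\in\Lambda,\ \gamma\in\pi_1(G_0).
\end{equation}
In particular, for every volume form, each $\psi_N$ integrates to a central
extension of $\Diff_{\ex}(M,\mu)$ by $\R/\Z$, and each $\psi_c$ integrates to a
central extension of $G_0$ by $\R$.
\end{mainthm}

Rescaling $\mu$ does not reduce this to the integral case, because it also
rescales the cocycle and the flux. Neeb \cite{Ne04} and Vizman \cite{Vi} bound
the period group of $\psi_c$ in terms of the periods of the Poincar\'e dual of
$c$, which yields extensions of connected groups for integral data. Janssens,
Ryvkin and Vizman \cite{JRV} show that for $n\ge3$ the $\psi_c$ represent all
continuous $2$-cocycles on the Lie algebra of $G_0$, and they construct a
universal group extension for $n=3$. Theorem~\ref{C} rests on the fact that the
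period group is always zero.

\paragraph*{Notation:}
The circle group is $\TT$, the quaternion group of order eight is $Q_8$, and
$Z(g)$ is the centralizer of $g$. Homology has integer coefficients unless
others are shown. We count $S^3=L(1,1)$ as a lens space. Geometrization and the
basic theory of Seifert manifolds are used as presented in \cite{AFW,Sc}.

\section{Families of submanifolds}

\subsection{Degrees and periods}

A \emph{family} is a smooth map $s\mapsto N_s$ from a closed, connected,
oriented surface $\Sigma$ to $\Gr^S(M)$. It pulls the tautological bundle back to
\[
E=\{(s,x)\in\Sigma\times M : x\in N_s\}.
\]
The \emph{degree} of the family is the degree of $f\colon E\to M$, $f(s,x)=x$.
Since $\widetilde\mu$ is a fibre integral of $\mu$ \cite[\S3.2]{DJNV}, we have
$\int_\Sigma\widetilde\mu=\pm\deg(f)\vol(M)$. Families generate
$H_2(\Gr^S(M))$. Hence $d(M,S)$ is the greatest common divisor of their degrees,
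and the same holds for $d(L)$ within one component. A closed $2$-form on
$\Gr^S(M)$ is prequantizable if and only if its periods are integers, and exact
if and only if they vanish; see \cite[\S2.1]{DJNV} and \cite[Thm.~34.7]{KM}.

Pulling a family back along $\Sigma'\to\Sigma$ multiplies its degree by the
degree of that map. When the latter is non-zero, we speak of a \emph{base
change}. Taking preimages under a finite covering $M'\to M$ preserves the degree.

From now until Section~\ref{higher} let $n=3$, and write $d(M)=d(M,S^1)$. The
components of a family of links form families of knots, parametrized by finite
coverings of $\Sigma$, and their degrees add up to the original degree. Therefore
\begin{equation}\label{div}
d(M)\mid d(M,S),\qquad d(M')\mid d(M)\ \text{ for finite coverings } M'\to M.
\end{equation}

For a family of knots put $\pi=\pi_1(M)$ and $\pi'=f_*\pi_1(E)$, and let
$\kappa\in\pi'$ be the class of the knot. The first two observations below are
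standard in the study of domination by circle bundles, cf.~\cite{KN}.

\begin{lemm}\label{basic}
Consider a family of knots of degree $d$.
\begin{enumerate}
\item[(i)] We have $\pi'\subseteq Z(\kappa)$. If $d\neq0$, then $[\pi:\pi']$ is
finite and divides $d$.
\item[(ii)] If $\kappa=1$ and $M$ has an aspherical prime summand, then $d=0$.
\item[(iii)] If the knots are null-homologous and some triple product of classes
in $H^1(M,\Z_2)$ is non-zero, then $d$ is even.
\end{enumerate}
\end{lemm}

\begin{proof}
(i) The fibre is central in $\pi_1(E)$, and $f$ lifts to the covering of $M$
with group $\pi'$. (ii) The composite of $f$ with the degree one map onto the
aspherical summand factors through $\Sigma$ up to homotopy. (iii) The classes in
$f^*H^1(M,\Z_2)$ vanish on the fibre. So they come from $\Sigma$, where triple
products vanish.
\end{proof}

\subsection{Construction of families}

\begin{prop}\label{upper}
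The integer $d(M,S)$ divides the value stated in Theorem~\ref{A}.
\end{prop}

\begin{proof}
\emph{Knots.} The oriented fibres of a circle bundle form a family of degree
$\pm1$ over the base if the base is orientable. Otherwise they form a family of
degree $\pm2$ over its orientation covering. A flat manifold with holonomy
$\Z_m$ has an $m$-fold covering $T^2\times S^1\to M$ that embeds each
$T^2\times\{t\}$. Parallel circles in these tori give a family of degree $\pm m$.

Write $\#^r(S^1\times S^2)=\partial(P\times D^2)$, with $P$ a planar surface
with $r+1\ge2$ boundary circles. Rotation of $D^2$ defines a circle action with
fixed set $\partial P$. Choose an invariant metric and a small $\delta>0$. A
unit vector $\xi\in T_xM$ determines an oriented circle $K_\xi$, the image under
$\exp_x$ of the circle of radius $\delta$ in $\xi^\perp$. The orbits at distance
$\delta$ from $\partial P$ are the $K_\xi$ with $\xi$ in a unit tangent field of
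$\partial P$. As $M$ is parallelizable and $\pi_1(S^2)=0$, this field extends to
a unit vector field along a page $P\times\{1\}\subset M$. The resulting circles,
together with the orbits at distance at least $\delta$ from $\partial P$, form
after smoothing a family over the double of $P$. A point far from the page lies
on just one member, so the degree is $\pm1$.

\emph{Links, when $b_1(M)>0$.} We treat $S^1\times S^2$ as the case $r=1$ above.
In each of our knot families, some loop $a$ in $\Sigma$ sweeps out the class of
a non-separating surface in $M$. This is a vertical torus for circle bundles, a
fibre torus for flat manifolds, and the sphere over an arc joining two boundary
circles of $P$ for connected sums. Choose a loop $b$ in $M$ that meets this
surface once.

If the family has degree $d$, then for a suitable sign the class
$z=[\Sigma\times\mathrm{pt}]\pm d[a\times b]$ has intersection number zero with
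$E$. Since $E$ is connected, the Thom isomorphism shows that $z$ comes from the
complement of $E$. Represent it by a map
$(\sigma,y)\colon\Sigma'\to(\Sigma\times M)\setminus E$ of a connected surface;
then $\deg\sigma=1$. Pull the family back by $\sigma$, and use a parallelization
to add $k-1$ tiny circles near $y(s)$. The new circles contract to points, so the
degree is still $d$.

\emph{Links, when $b_1(M)=0$.} The only case with infinite $\pi$ is the circle
bundle $\R P^3\#\R P^3=(S^2\times S^1)/\Z_2$ over $\R P^2$. Here $\SO(3)$ acts,
and our knot family is the orbit of an $\SO(2)$-invariant fibre. Adding $k-1$
tiny $\SO(2)$-orbits around that fibre does not change the degree.

Finally let $M=\SU(2)/\Gamma$, and let $\bar\Gamma$ be the image of $\Gamma$ in
$\SO(3)$. Orbits $K\subset M$ of the diagonal subgroup $\TT\subset\SU(2)$
correspond to $\bar\Gamma$-orbits in $S^2=\TT\backslash\SU(2)$. The translates
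of $K$ form a family over $\SU(2)/\TT$. Its map $f$ is a covering whose number
of sheets is the size $o$ of the $\bar\Gamma$-orbit. Generic orbits have size
$|\bar\Gamma|$. The other sizes are
\[
(1,1),\quad(2,m,m),\quad(4,4,6),\quad(6,8,12),\quad(12,20,30)
\]
for cyclic groups, dihedral groups of order $2m\ge4$, and the three polyhedral
groups. Their greatest common divisor $e$ is $2$ if $Q_8\subseteq\Gamma$, and
$1$ otherwise.

Any $k$ distinct orbits, with arbitrary orientations, give a family of degree
$\sum\pm o_i$. Changing one sign shows that $d(M,S)\mid2e$. If $|\bar\Gamma|/e$
is even, take one orbit with $o/e$ odd and $k-1$ generic orbits; this gives
$d(M,S)\mid e$. Otherwise $\bar\Gamma$ is cyclic of odd order, so $M=L(p,1)$
with $4\nmid p$. Then every $o_i$ is odd, and $d(M,S)=1$ for odd $k$.
\end{proof}

\section{Links in spherical manifolds}

\subsection{Euler classes}

Consider a bundle over $\Sigma$ with connected fibre $Y$, and choose a section
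over the complement of a disc. Its boundary values give a loop in $Y$. Let
$\eps_Y$ be the class of this loop in the coinvariants of $H_1(Y)$ under
monodromy. It is the image of $[\Sigma]$ under the second differential of the
Serre spectral sequence. So it is independent of choices, natural for bundle
maps over $\Sigma$, and multiplied by the degree under base change. It vanishes
if there is a global section. For a bundle over $S^2$ clutched by a circle
action, it is the class of an orbit, up to sign.

For a family of links, let $L$ be the link at a base point and $C$ its exterior.
The exteriors form a bundle over $\Sigma$, so $\eps_C$ is defined.

\begin{lemm}\label{euler}
Let $M$ be a lens space.
\begin{enumerate}
\item[(i)] A family of links has degree $\pm\lk(\eps_C,L)$.
\item[(ii)] For a family of null-homologous knots, let $T=\partial C$, with
meridian $\mer$ and Seifert longitude $\lon$. Then $\eps_T=a\lon+b\mer$, where
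$\pm b$ is the degree and $a\equiv b\pmod2$.
\end{enumerate}
\end{lemm}

\begin{proof}
(i) The loop defining $\eps_C$ is null-homologous in $M$, hence contractible in
$M$. So the partial section extends to a section of $\Sigma\times M$. This
section is rationally homologous to $\Sigma\times\mathrm{pt}$, and thus meets $E$
with intersection number $\pm\deg f$. All intersections lie over the disc, where
they compute the linking number.

(ii) The monodromy fixes $\lon$ and $\mer$, and (i) identifies $b$. Fix a
parallelization of $M$. The tangent vector of the knot and the normal direction
define a map from the torus bundle to $\SO(3)$. Viewed as a bundle map to
$\Sigma\times\SO(3)$, it sends $\eps_T$ to $0\in H_1(\SO(3))=\Z_2$. It sends
$\mer$ to the generator. Along $\lon$, our frame differs by $\chi(F)$ full turns
from a frame that extends over a Seifert surface $F$. Since $\chi(F)$ is odd,
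$\lon$ also maps to the generator.
\end{proof}

We use the following facts about a compact, orientable, irreducible $3$-manifold
whose boundary is a non-empty union of tori.
\begin{enumerate}
\item[(F1)] If the boundary is incompressible, the JSJ tori cut the manifold
into hyperbolic and Seifert pieces. Fibres of adjacent Seifert pieces are not
parallel on a common torus. The space of JSJ systems is weakly contractible
\cite[Thm.~1]{Ha}, \cite[Cor.~5.21]{BBS}.
\item[(F2)] If the manifold is Seifert fibred, every component of its space of
Seifert fibrations is contractible \cite[\S3.9]{HKMR}. The fibration is unique
up to isotopy, with three exceptions \cite[Ch.~VI]{Ja}. These are the solid
torus; $T^2\times I$, where the class of the fibre determines the fibration; and
the twisted $I$-bundle over the Klein bottle, which has one fibration over the
disc and one over the M\"obius band.
\item[(F3)] The group of diffeomorphisms of a solid torus that fix the boundary
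pointwise is contractible, cf.~\cite[Thm.~2]{Ha}.
\end{enumerate}
In a bundle of such manifolds over $\Sigma$ we can therefore choose the JSJ tori
in all fibres simultaneously. The same holds for a Seifert fibration whose
isotopy class is invariant under monodromy.

\subsection{The three-sphere}

For a Seifert manifold $Y$, let $h$ be the class of a regular fibre, and let
$Y^\circ$ be the exterior of the exceptional fibres in $Y$.

\begin{prop}\label{seifert}
Consider a family of links in $S^3$ of non-zero degree, with $L$ neither the
unknot nor a Hopf link. Then $C$ is Seifert fibred, uniquely up to isotopy, and
$\lk(h,L)\ne0$. After a base change, $\eps_T\in\Z h$ for every boundary torus
$T$ of $C^\circ$.
\end{prop}

\begin{proof}
We change the base freely. In particular, $\Sigma$ is aspherical and the
monodromy preserves each component of $L$.

Let $K,K'$ be components with $\lk(K,K')=0$. The family of $K'$ is a subbundle
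of the bundle of exteriors of $K$. The Euler class of the latter is therefore a
multiple of $[K']$, and the family of $K$ has degree zero by
Lemma~\ref{euler}(i). For split $L$ this would apply to every $K$. So $C$ is
irreducible. By hypothesis it is neither a solid torus nor $T^2\times I$.

Choose the JSJ tori in all fibres. The sphere contains no Klein bottle and no
non-separating torus, so each Seifert piece $Y$ has planar base and is not among
the exceptions in (F2). Choose these fibrations in all fibres too. Then
$Y^\circ\cong P\times S^1$, where $P$ is planar with at least three boundary
circles. After a base change, the monodromy preserves all pieces, all
$Y^\circ$, and all their boundary tori.

We may also assume that it acts trivially on their first homology. Indeed, for a
torus $T\subset S^3$, the kernels of the maps from $H_1(T)$ to the homology of
the two sides are complementary lines, so the action on $H_1(T)$ is finite.
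Moreover, $H_1$ of a compact region in $S^3$ is generated by its boundary.

Suppose that a piece $Y$ is hyperbolic. Then $\pi_1(Y)$ has trivial centre and,
by Mostow--Prasad rigidity, finite outer automorphism group. After a base change,
the extension of $\pi_1(\Sigma)$ by $\pi_1(Y)$ is a direct product. So
$\eps_Y=0$ and hence $\eps_C=0$, contradicting Lemma~\ref{euler}(i).

Thus every piece $Y$ is Seifert fibred. For distinct boundary tori $T,T'$ of
$Y^\circ$, the groups $H_1(T)$ and $H_1(T')$ inject into $H_1(P\times S^1)$ and
intersect in $\Z h$. Both $\eps_T$ and $\eps_{T'}$ map to $\eps_{Y^\circ}$, so
$\eps_T\in\Z h$. On a JSJ torus this holds for two independent fibre classes,
which again forces $\eps_C=0$. Hence $C$ is a single Seifert piece, and
Lemma~\ref{euler}(i) gives $\lk(h,L)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
A link with Seifert fibred exterior is isotopic to a $\rho_{p,q}$-invariant link
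\cite{BM}. So Proposition~\ref{seifert} gives the last assertion.

Let $L$ be $\rho_{p,q}$-invariant, with free orbit $h$. The loop $\rho_{p,q}$
represents $p+q$ in $\pi_1(\SO(4))=\Z_2$. If $j(p+q)$ is even, apply a
null-homotopy of its $j$-th power to $L$. This gives a family over $S^2$ with
$\eps_C=\pm jh$, hence of degree $\pm j\ell$. For the unknot and the Hopf links,
choose $\rho_{1,\pm1}$ with $|\ell|=1$ and $|\ell|=2$, respectively. All the
stated values are thus attained, and the unknot is settled.

Conversely, let $L$ be different from the unknot, and take a family of degree
$d\ne0$. The action has no fixed point in $C$, since otherwise $L$ would be a
split unlink. Its orbits therefore form a Seifert fibration of $C$, whose
isotopy class is invariant under monodromy. For Hopf links this holds because
$\pm h$ is the sum of the two meridians; for other links it follows from
Proposition~\ref{seifert}. Choose the fibration in all fibres over $\Sigma$. As
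$\ell\neq0$, the monodromy preserves the orientation of $h$.

\emph{Case $|pq|\ne1$.} Say $|p|\neq1$. The circle $A=\{w=0\}$ is a component of
$L$ or an exceptional fibre. On the torus $T$ around it we have
$h=\pm p\,\lon\pm q\,\mer$. No other boundary torus of $C^\circ$ has a meridian
whose intersection number with $h$ is $\pm p$. So $A$ moves in a family of
oriented knots over $\Sigma$ itself. By Proposition~\ref{seifert},
$\eps_T=jh$ with $j\in\Q$, and $j\in\Z$ because $h$ is primitive in $H_1(T)$.
Lemma~\ref{euler} now shows that $j(p+q)$ is even and $d=\pm j\ell$.

\emph{Case $|pq|=1$.} Now $L$ consists of $k\geq2$ Hopf fibres, which the
monodromy may permute. Write $C=P\times S^1$. The unit normal vectors of the
fibres form a circle bundle $U\to C$, with $U\cong UP\times S^1$, where $UP$ is
the unit tangent bundle of $P$. Let $t$ be its fibre. Lift the boundary tori to
$U$ by their outward normals, and let $\mer_1,\dots,\mer_k$ be the lifted
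meridians, oriented as $\partial P$. The lifted boundary of $P$ is homologous to
$(2-k)t$ in $UP$, and the Hopf fibration has Euler number $\pm1$. Hence $H_1(U)$
has the basis $t,\mer_1,\dots,\mer_k$, and
\[
\pm h=\mer_1+\dots+\mer_k+(k-2)t.
\]
Define $\beta\colon H_1(U)\to\Z$ by $\beta(\mer_i)=1$ and $\beta(t)=-1$. It is
invariant under monodromy, and $\beta(h)=\pm2$. Modulo $2$, it is induced by the
map $U\to\SO(3)$ that compares the fibre direction and the normal vector with a
parallelization of $S^3$. As in Lemma~\ref{euler}(ii), it follows that
$\beta(\eps_U)$ is even.

For $k\geq3$, Proposition~\ref{seifert} gives $\eps_U=jh$ in the rational
coinvariants, for some $j\in\Q$. Then $2j$ is even, so $j\in\Z$ and $d=\pm j\ell$.
For $k=2$, a base change shows that $\eps_U$ comes rationally from a boundary
torus. There $\beta=\pm\lk(\,\cdot\,,L)$, so $d$ is even.
\end{proof}

\subsection{Spherical space forms}

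\begin{prop}\label{parity}
The integer $d(M,S)$ is even in each of the following cases:
\begin{enumerate}
\item[(i)] $M=L(p,1)$ with $4\nmid p$, and $k$ is even;
\item[(ii)] $M=\SU(2)/\Gamma$ with $Q_8\subseteq\Gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) There is a regular covering of odd degree by $S^3$ or $\R P^3$. Lifting
preserves the parity of $k$, so it suffices to treat these two manifolds. If
$pq$ is odd, every orbit of $\rho_{p,q}$ has odd linking number with a free
orbit, so $\ell\equiv k\pmod 2$. Theorem~\ref{B} thus settles $S^3$.

Take a family of odd degree in $\R P^3$. Its lift to $S^3$ has an odd number of
components, so the number of non-contractible components of $L$ is odd. If $k$
were even, some contractible component $K$ would have a monodromy orbit of odd
size. After a base change of odd degree, $K$ moves in a family of its own. That
family has even degree by Lemma~\ref{basic}(iii). By Lemma~\ref{euler}(ii), the
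torus $T$ around $K$ has $\eps_T\in2H_1(T)$. Since $\lk(\,\cdot\,,L)$ takes
integer values on $H_1(T)$, Lemma~\ref{euler}(i) makes the total degree even, a
contradiction.

(ii) By \eqref{div} we may take $\Gamma=Q_8$ and $k=1$. If $\kappa\ne\pm1$, then
$Z(\kappa)$ has index two and Lemma~\ref{basic}(i) applies. Otherwise the knot
is null-homologous. Then Lemma~\ref{basic}(iii) applies, because $x^2y\neq0$ for
a basis $x,y$ of $H^1(M,\Z_2)$.
\end{proof}

The next proof adapts the way in which Atiyah and Bott \cite{AB} use equivariant
signatures to distinguish lens spaces.

\begin{prop}\label{lens}
If $\pi$ is finite and $M$ is not of the form $\SU(2)/\Gamma$, then $d(M)=0$.
\end{prop}

\begin{proof}
The group $\pi$ acts on $S^3$ by maps $x\mapsto axb^{-1}$ with $a,b\in\SU(2)$.
A group is never the union of two proper subgroups, so some element has
$a\neq\pm1$ and $b\ne\pm1$. By \eqref{div} we may replace $\pi$ by the cyclic
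group it generates. Thus $M=L(p,q)$ with $q\not\equiv\pm1\pmod p$. Suppose that
there is a family of knots of non-zero degree.

We claim that after a base change there is a family of Heegaard tori $T$ with
$\eps_T\neq0$. If $C$ is a solid torus, take $T=\partial C$. Otherwise,
Proposition~\ref{seifert} applied to the lifted family shows that a finite
covering of $C$ is Seifert fibred, and hence so is $C$ \cite{AFW}. As
$b_1(C)=1$, the base is a disc or a M\"obius band. If the covering is
$T^2\times I$, then $C$ is the twisted $I$-bundle over the Klein bottle, and we
choose its fibration over the disc. In the remaining cases $\lk(h,L)\neq0$, which
excludes the M\"obius band.

So $C$ fibres over a disc, with exceptional fibres of orders $a_1,\dots,a_r$ and
$r\geq2$. Let $a_0\ge0$ be the intersection number of $h$ with the meridian. The
group
\[
\pi/\langle h\rangle=\langle x_1,\dots,x_r\mid x_i^{a_i},\ (x_1\cdots x_r)^{a_0}\rangle
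\]
is cyclic, which forces $r=2$ and $a_0=1$. The torus $T$ around an exceptional
fibre is then a Heegaard torus of $M$. By (F2), after a base change this fibre
moves in a family of oriented knots. The class $\eps_T$ maps to $\eps_C\neq0$,
which proves the claim.

Identify $M$ with a linear model $S^3/\Z_p$ in which $T$ is the standard torus.
By the classification of lens spaces, its parameter still satisfies
$q\not\equiv\pm1$. The monodromy acts trivially on $H_1(T)$, as it preserves the
meridians of both solid tori. By (F3) and $\Diff(T^2)_0\simeq T^2$, the
structure group of the bundle of pairs $(M,T)$ reduces to the linear torus
action. After a base change, we obtain an isomorphism of bundles
\[
\Sigma\times M\cong S(\mathcal L_1\oplus\mathcal L_2)/\Z_p ,
\]
where the $\mathcal L_i$ are complex line bundles of degrees $c_i$. Since
$\eps_T\ne0$, we have $(c_1,c_2)\neq(0,0)$. After a further finite covering of
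$\Sigma$, this isomorphism lifts to a $\Z_p$-equivariant one,
$\Sigma\times S^3\cong S(\mathcal L_1\oplus\mathcal L_2)$.

Glue $\Sigma\times D^4$ to the disc bundle of $\mathcal L_1\oplus\mathcal L_2$
along it. The result is a closed oriented $6$-manifold with a $\Z_p$-action. It
is fibred by $4$-spheres over $\Sigma$, so its third cohomology vanishes, and so
do all its equivariant signatures. An element $j\neq0$ of $\Z_p$ fixes two copies
of $\Sigma$, with normal rotation angles $\theta_1=2\pi j/p$ and
$\theta_2=2\pi qj/p$. For $2j\ne0$, each copy contributes to the $G$-signature
formula \cite[Thm.~6.12]{AS} a non-zero multiple of
\[
\bigl\langle\coth(x_1+i\theta_1/2)\coth(x_2+i\theta_2/2),[\Sigma]\bigr\rangle,
\]
where $x_1,x_2$ are the Chern classes of its normal line bundles. The copy with
trivial normal bundle contributes zero. Expanding the other contribution to
first order gives
\[
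c_1\sin(2\pi qj/p)+c_2\sin(2\pi j/p)=0 .
\]
This holds trivially for $2j=0$, hence for all $j$. The characters of $\Z_p$ with
exponents $\pm1,\pm q$ are distinct, so they are linearly independent. Thus
$c_1=c_2=0$, a contradiction.
\end{proof}

\section{The prequantization condition}

\subsection{Infinite fundamental groups}

Consider a family of knots of non-zero degree for which
$\pi'/\langle\kappa\rangle$ is infinite. This group is a quotient of
$\pi_1(\Sigma)$, so it defines a connected non-compact covering $\widehat\Sigma$,
over which $E$ becomes trivial. Let $\widetilde M$ be the universal covering of
$M$, and put $\widehat M=\widetilde M/\langle\kappa\rangle$. Then $f$ lifts to a
proper map of non-zero degree
\[
\widehat f\colon\widehat\Sigma\times\TT\to\widehat M .
\]
The map $f$ is injective on each circle, and deck transformations act freely.
Hence every deck transformation $g\ne1$ of $\widehat M\to M$ satisfies
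\begin{equation}\label{disj}
\widehat f(s,\theta)\ne g\,\widehat f(s,1)\qquad\text{for all } s,\theta .
\end{equation}

\begin{prop}\label{red}
Suppose that $M$ is not prime and $d(M)\neq0$. Then either
$M=\#^r(S^1\times S^2)$, or $M=\R P^3\#\R P^3$ and $d(M)$ is even.
\end{prop}

\begin{proof}
Take a family of knots of non-zero degree. In a non-trivial free product, the
centralizer of an element $\kappa\ne1$ is infinite cyclic or lies in a conjugate
of a factor. So if $\kappa\neq1$, Lemma~\ref{basic}(i) forces $\pi=\Z_2*\Z_2$ and
$[\pi:Z(\kappa)]=2$. Then $M=\R P^3\#\R P^3$ and the degree is even.

Let $\kappa=1$. By Lemma~\ref{basic}(ii), every prime summand is spherical or
$S^1\times S^2$. Thus $\widehat M=\widetilde M$ is a tree of punctured
$3$-spheres glued along their boundary spheres. We must exclude a spherical
summand other than $S^3$. Such a summand gives a punctured sphere
$W_0\subset\widetilde M$ and an element $g\in\pi$ of finite order that preserves
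$W_0$ but none of its boundary spheres.

Choose a compact connected subsurface $\Sigma_0\subset\widehat\Sigma$ whose
interior contains every $s$ for which $\widehat f(s,\TT)$ meets $W_0$. Some
$g$-invariant compact punctured sphere contains $W_0$ and
$\widehat f(\Sigma_0\times\TT)$. Fill in its punctures, and extend $g$ by coning
to a homeomorphism of $S^3$. The complement of $W_0$ in $S^3$ consists of balls,
each of which is moved to a different one by $g$.

Each boundary torus of $\Sigma_0\times\TT$ maps into one of these balls, and we
extend the map over $D^2\times\TT$ inside that ball. This yields a map
$u\colon\Sigma_1\times\TT\to S^3$ with $\Sigma_1$ closed. Counting preimages of a
point of $W_0$ gives $\deg u=\deg\widehat f\neq0$. On the other hand, $u$ still
satisfies \eqref{disj}. It is therefore homotopic to
$(s,\theta)\mapsto-g\,u(s,1)$, which has degree zero. This is a contradiction.
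\end{proof}

\begin{prop}\label{asph}
Suppose that $M$ is aspherical and $d(M)\ne0$. If $M$ is flat, its holonomy
group is cyclic of order dividing $d(M)$. Otherwise $M$ is a circle bundle over
a surface, and $d(M)$ is even if that surface is non-orientable.
\end{prop}

\begin{proof}
Take a family of knots of non-zero degree. By Lemma~\ref{basic}, $\kappa\neq1$ is
central in a subgroup of finite index. So $M$ is Seifert fibred, with geometry
$\mathbb E^3$, $\mathrm{Nil}$, $\mathbb H^2\times\R$ or
$\widetilde{\mathrm{SL}}_2$ \cite{AFW,Sc}.

In the last three cases the Seifert fibration is unique, and $\widetilde M$ is
fibred by lines over a Euclidean or hyperbolic plane $X$. The group $\pi$ acts on
$X$ by isometries, with kernel $\langle h\rangle$. Here $\kappa$ is a power of
$h$. Indeed, a cocompact Fuchsian group has trivial centralizer, and an isometry
of $\mathrm{Nil}$ that commutes with a lattice lies in the centre of
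$\mathrm{Nil}$. In the flat case $\kappa$ commutes with a lattice, so it is the
translation by a vector $v$, and we put $X=\R^3/\R v$.

In all cases $\widehat M\cong X\times\TT$. Write $\widehat f=(a,\vartheta)$ and
$a_1(s)=a(s,1)$. Since $\Sigma$ is compact, the distance between $a(s,\theta)$
and $a_1(s)$ is bounded. So $\widehat f$ is properly homotopic to
$(a_1,\vartheta)$. As $\vartheta$ has degree $\pm1$ on each circle,
$a_1\colon\widehat\Sigma\to X$ is proper of non-zero degree.

We claim that no $g\in Z(\kappa)$ acts on $X$ as a non-trivial rotation. Suppose
that one does. Identify $X$ with $\bC$ by the inverse of the exponential map at
the centre of rotation. This identification does not increase distances, and $g$
becomes multiplication by some $\zeta\neq1$. Now $\widehat M=\bC\times\TT$ is an
abelian group, which we write additively. The difference
$\widehat f(s,\theta)-g\widehat f(s,1)$ is properly homotopic to
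\[
(s,\theta)\mapsto\bigl((1-\zeta)a_1(s),\ \vartheta(s,\theta)-\vartheta'(s)\bigr),
\]
where $\vartheta'(s)$ is the second coordinate of $g\widehat f(s,1)$. This map
has non-zero degree. So the difference takes the value zero, contradicting
\eqref{disj}.

If $M$ is not flat, an exceptional fibre would be such an element $g$. Hence $M$
is a circle bundle. For a non-orientable base, $Z(\kappa)=Z(h)$ has index two,
and Lemma~\ref{basic}(i) applies.

If $M$ is flat, the claim says that $Z(\kappa)$ is the translation lattice. By
Lemma~\ref{basic}(i), the order of the holonomy group divides the degree. It
remains to exclude the only non-cyclic holonomy group, $\Z_2\times\Z_2$. One of
its three axes is not perpendicular to $v$, and by the claim it is not parallel
to $v$. Let $g\in\pi$ have as its linear part the half-turn $A$ about that axis.
Then $\nu=v\times Av$ is non-zero and $A\nu=-\nu$. So $g$ reverses the height
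function $\langle\,\cdot\,,\nu\rangle$, up to an additive constant.

The preimage $J_s\subset\R^3$ of $\widehat f(s,\TT)$ is a curve at uniformly
bounded distance from the line $a_1(s)$, and it is disjoint from $gJ_s$. Project
both curves along $\nu$. Since $v$ and $Av$ are independent, the projections
cross, in general position, a finite and odd number of times. The parity of the
number of crossings with $J_s$ on top does not depend on $s$, because
$\widehat\Sigma$ is connected and the curves never meet. But $a_1$ is surjective.
So $J_s$ lies entirely above $gJ_s$ for some $s$ and entirely below it for
another, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
By Proposition~\ref{upper}, it suffices to show that the stated value divides
$d(M,S)$. There is nothing to show for $S^1\times S^2$. Any other $M$ has finite
fundamental group, is not prime, or is aspherical. In view of \eqref{div}, the
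first case follows from Propositions~\ref{parity} and~\ref{lens}, the second
from Proposition~\ref{red}, and the third from Proposition~\ref{asph}. Note that
the flat manifolds with holonomy $1$ and $\Z_2$ are circle bundles over the torus
and the Klein bottle, respectively.
\end{proof}

\subsection{Higher dimensions}\label{higher}

\begin{prop}\label{undec}
For $n\geq5$, no algorithm decides whether $\widetilde\mu$ is exact on
$\Gr^{S^{n-2}}(M)$ for a given $n$-manifold $M$.
\end{prop}

\begin{proof}
From a Turing machine and its input, Nabutovsky and Weinberger \cite{NW}
effectively construct a homology $n$-sphere $M$. It is diffeomorphic to $S^n$ if
the machine halts, and it has positive simplicial volume otherwise. In the first
case, intersect $S^n\subset\bC^2\times\R^{n-3}$ with $\lambda\times\R^{n-3}$ for
$\lambda\in\bC P^1$. This is a family of degree $\pm1$. In the second case every
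family has degree zero, since an $S^{n-2}$-bundle over a surface has zero
simplicial volume \cite{Gr}.
\end{proof}

\section{Central extensions for arbitrary volume}

Let $n\ge2$, $G=\Diff(M,\mu)_0$ and $V=H^{n-1}(M,\R)$. The flux
\[
F\colon\widetilde G\to V,\qquad
F([\varphi_t])=\int_0^1[i_{\delta^l\varphi_t}\mu]\,dt,
\]
is a surjective homomorphism on the universal covering group; here $\delta^l$ is
the left logarithmic derivative. A product of one-parameter groups provides a
smooth section. So $H=\ker F$ is connected and simply connected, and it is the
universal covering group of $G_0$. Put $\Pi=\pi_1(G)\subset\widetilde G$ and
$\Pi_0=\Pi\cap H=\pi_1(G_0)$. The flux of a loop through a cycle is the volume
swept out. Hence $F(\Pi)$ lies in $\vol(M)H^{n-1}(M,\Z)$ and is discrete.

We use the following result of Neeb \cite{Ne02}. A continuous Lie algebra
$2$-cocycle integrates to a central extension of a simply connected Lie group by
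$\R$ if the associated left-invariant $2$-form vanishes on $\pi_2$. Moreover, a
central extension of such a group by $\R/\Delta$ is determined up to equivalence
by its Lie algebra cocycle.

\subsection{Periods and commutators}

The argument with derivations in the next proof is classical, cf.~\cite{Bl,Go}.

\begin{lemm}\label{per}
The cocycle $\psi_c$ on $\X(M,\mu)$ integrates to a central extension
$\R\to\widehat G\to\widetilde G$.
\end{lemm}

\begin{proof}
A smooth based map $S^2\to G$ defines a map $e\colon S^2\times M\to M$. Let
$\iota$ generate $H^2(S^2,\Z)$, and write $e^*a=1\times a+\iota\times D(a)$. Then
$D$ is a derivation of $H^*(M,\R)$ of degree $-2$. The period of $\psi_c$ on our
sphere is
\[
\pm\int_{S^2\times c}e^*\mu=\pm\langle D[\mu],c\rangle .
\]
For $a\in H^2(M,\R)$, choose $r\ge0$ with $a^r\neq0=a^{r+1}$. Then
$(r+1)D(a)a^r=0$, so the number $D(a)$ is zero. Therefore
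$a\cup D[\mu]=D(a\cup[\mu])=0$ for all such $a$. By Poincar\'e duality,
$D[\mu]=0$.
\end{proof}

For $\gamma\in\Pi$ and $g\in\widetilde G$, let $\Xi(\gamma,g)\in\R$ be the
commutator of lifts $\widehat\gamma,\widehat g\in\widehat G$. It is a
homomorphism in each variable, and it is alternating on $\Pi\times\Pi$. The
following computation is essentially that of \cite[\S3]{Vi}.

\begin{lemm}\label{comm}
With a fixed sign, $\Xi(\gamma,g)=\pm\langle F(g),\gamma\cdot c\rangle$.
\end{lemm}

\begin{proof}
Both sides are smooth homomorphisms in $g$, so it suffices to compare their
derivatives. That of the left side sends $Y$ to
$\Ad(\widehat\gamma)\widehat Y-\widehat Y$, where $\widehat Y$ lifts $Y$. Lift
the loop $\gamma_t$ to a path $\widehat\gamma_t$ and differentiate
$\Ad(\widehat\gamma_t)^{-1}\widehat Y$. Up to sign, the difference is
\[
\int_0^1\psi_c(\delta^l\gamma_t,\gamma_t^*Y)\,dt
=\int_0^1\!\!\int_c i_{\delta^l\gamma_t}\gamma_t^*(i_Y\mu)\,dt
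=\int_{\gamma\cdot c}i_Y\mu .\qedhere
\]
\end{proof}

\subsection{The integrability criterion}

\begin{proof}[Proof of Theorem~\ref{C}]
Let $\widehat H\subset\widehat G$ be the preimage of $H$.

Assume \eqref{crit}. Since $F(\Pi)$ is free abelian, we can write
$\Pi=\Pi_0\times\Pi_1$. Then $F$ maps $\Pi_1$ isomorphically onto a lattice in a
subspace $V_1\subseteq V$. By Lemma~\ref{comm}, there is a bilinear form $B$ on
$V_1\times V$ with $B(F\gamma,Fg)=\Xi(\gamma,g)$ for $\gamma\in\Pi_1$. It is
alternating on $V_1\times V_1$, so it extends to an alternating form on $V$.

Twist the multiplication of $\widehat G$ by the real-valued group cocycle
$(g,g')\mapsto-\frac12B(Fg,Fg')$. This does not affect $\widehat H$, and it
replaces $\Xi$ by
\[
\Xi'(\gamma,g)=\Xi(\gamma,g)-B(F\gamma,Fg).
\]
Now $\Xi'$ vanishes on $\Pi_1\times\widetilde G$ and on $\Pi_0\times\Pi_0$, hence
on $\Pi\times\Pi$. On $\Pi_0\times F^{-1}(\Lambda)$ it agrees with $\Xi$, so by
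\eqref{crit} it takes values in $\Delta$ there.

The preimage of $G_\Lambda$ in $\widetilde G$ is $\Pi\cdot F^{-1}(\Lambda)$.
Restrict the twisted extension to it and divide by $\Delta$. Give the resulting
group the Lie structure in which $\widehat H/\Delta$ is open. By the previous
paragraph, the preimage of $\Pi$ in this group is central, and in particular
abelian. Since $\R/\Delta$ is divisible, it has a complement in that preimage.
This complement is a discrete central subgroup that maps isomorphically onto
$\Pi$. The quotient by it is a central Lie group extension of $G_\Lambda$ by
$\R/\Delta$ with cocycle $\psi_c$.

Conversely, let $\mathcal E$ be such an extension. Its pull-back to $H$ is
equivalent to $\widehat H/\Delta$. So there is a smooth homomorphism
$j\colon\widehat H\to\mathcal E$ that covers $H\to G_0$ and restricts to the
projection $\R\to\R/\Delta$. Take $g\in\widetilde G$ with $F(g)\in\Lambda$. Choose
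a lift $\widehat g\in\widehat G$, and an element $u\in\mathcal E$ over the image
of $g$ in $G_\Lambda$. The homomorphisms
\[
x\mapsto j(\widehat gx\widehat g^{-1})\qquad\text{and}\qquad x\mapsto uj(x)u^{-1}
\]
differ by a smooth homomorphism $H\to\R/\Delta$. The latter is trivial, because
the Lie algebra of $H$ is perfect; see \cite{JRV} for $n\geq3$ and \cite{ALD} for
$n=2$. For $\gamma\in\Pi_0$, the element $j(\widehat\gamma)$ lies in $\R/\Delta$
and so commutes with $u$. Hence $\Xi(\gamma,g)\in\Delta$, which is \eqref{crit}
by Lemma~\ref{comm}.

Finally, \eqref{crit} holds for $c=N$, $\Lambda=H^{n-1}(M,\Z)$ and $\Delta=\Z$,
since $\gamma\cdot N$ is an integral class. It also holds for every $c$ when
$\Lambda=0$ and $\Delta=0$.
\end{proof}

The condition \eqref{crit} is not automatic for disconnected groups.

\begin{exam}
Let $M=\partial(P\times D^2)$, where $P$ is a $2$-torus with an open disc
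removed. Let $\gamma$ be the circle action that rotates $D^2$, and let $\mu$ be
invariant. The flux of $\gamma$ is Poincar\'e dual to a multiple of the class of
an orbit. It vanishes because there are fixed points, so $\gamma\in\pi_1(G_0)$.
A non-separating circle $N$ in a page sweeps out a non-separating torus. Thus,
whatever the volume, $t\psi_N$ integrates to an extension of
$\Diff_{\ex}(M,\mu)$ by $\R/\Z$ only for $t\in\Z$. Over the identity component
it integrates for every real $t$.
\end{exam}

\begin{thebibliography}{HKMR}

\bibitem[AB]{AB} M.~Atiyah, R.~Bott, \emph{A Lefschetz fixed point formula for
elliptic complexes II}, Ann. of Math. 88 (1968).

\bibitem[AFW]{AFW} M.~Aschenbrenner, S.~Friedl, H.~Wilton, \emph{3-Manifold
Groups}, European Mathematical Society, 2015.

\bibitem[ALD]{ALD} A.~Avez, A.~Lichnerowicz, A.~Diaz-Miranda, \emph{Sur
l'alg\`ebre des automorphismes infinit\'esimaux d'une vari\'et\'e symplectique},
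J. Differential Geom. 9 (1974).

\bibitem[AS]{AS} M.~Atiyah, I.~Singer, \emph{The index of elliptic operators
III}, Ann. of Math. 87 (1968).

\bibitem[BBS]{BBS} R.~Boyd, C.~Bregman, J.~Steinebrunner, \emph{Moduli spaces of
3-manifolds with boundary are finite}, arXiv:2404.12748.

\bibitem[Bl]{Bl} A.~Blanchard, \emph{Sur les vari\'et\'es analytiques
complexes}, Ann. Sci. \'Ecole Norm. Sup. 73 (1956).

\bibitem[BM]{BM} G.~Burde, K.~Murasugi, \emph{Links and Seifert fiber spaces},
Duke Math. J. 37 (1970).

\bibitem[Br]{Br} J.-L.~Brylinski, \emph{Loop Spaces, Characteristic Classes and
Geometric Quantization}, Birkh\"auser, 1993.

\bibitem[Bu]{Bu} R.~Budney, \emph{Little cubes and long knots}, Topology 46
(2007).

\bibitem[CI]{CI} A.~Chern, S.~Ishida, \emph{Implicit representations of
codimension-2 submanifolds and their prequantum structure}, arXiv:2507.11727.

\bibitem[DJNV]{DJNV} T.~Diez, B.~Janssens, K.-H.~Neeb, C.~Vizman, \emph{Induced
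differential characters on nonlinear Gra\ss{}mannians}, arXiv:2009.02556.

\bibitem[Go]{Go} D.~Gottlieb, \emph{Evaluation subgroups of homotopy groups},
Amer. J. Math. 91 (1969).

\bibitem[Gr]{Gr} M.~Gromov, \emph{Volume and bounded cohomology}, Publ. Math.
IH\'ES 56 (1982).

\bibitem[Ha]{Ha} A.~Hatcher, \emph{Spaces of incompressible surfaces},
arXiv:math/9906074.

\bibitem[HK]{HK} A.~Havens, R.~Koytcheff, \emph{Spaces of knots in the solid
torus, knots in the thickened torus, and links in the 3-sphere},
arXiv:2008.03192.

\bibitem[HKMR]{HKMR} S.~Hong, J.~Kalliongis, D.~McCullough, J.~H.~Rubinstein,
\emph{Diffeomorphisms of Elliptic 3-Manifolds}, Lecture Notes in Math. 2055,
Springer, 2012.

\bibitem[HV]{HV} S.~Haller, C.~Vizman, \emph{Non-linear Grassmannians as
coadjoint orbits}, Math. Ann. 329 (2004).

\bibitem[Is]{Is} R.~S.~Ismagilov, \emph{Representations of Infinite-Dimensional
Groups}, American Mathematical Society, 1996.

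\bibitem[Ja]{Ja} W.~Jaco, \emph{Lectures on Three-Manifold Topology}, American
Mathematical Society, 1980.

\bibitem[JRV]{JRV} B.~Janssens, L.~Ryvkin, C.~Vizman, \emph{Universal central
extension of the Lie algebra of exact divergence-free vector fields},
arXiv:2409.05182.

\bibitem[KM]{KM} A.~Kriegl, P.~Michor, \emph{The Convenient Setting of Global
Analysis}, American Mathematical Society, 1997.

\bibitem[KN]{KN} D.~Kotschick, C.~Neofytidis, \emph{On three-manifolds dominated
by circle bundles}, Math. Z. 274 (2013).

\bibitem[MW]{MW} J.~Marsden, A.~Weinstein, \emph{Coadjoint orbits, vortices, and
Clebsch variables for incompressible fluids}, Physica D 7 (1983).

\bibitem[Ne02]{Ne02} K.-H.~Neeb, \emph{Central extensions of
infinite-dimensional Lie groups}, Ann. Inst. Fourier 52 (2002).

\bibitem[Ne04]{Ne04} K.-H.~Neeb, \emph{Abelian extensions of
infinite-dimensional Lie groups}, Travaux Math\'ematiques XV (2004).

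\bibitem[NW]{NW} A.~Nabutovsky, S.~Weinberger, \emph{Variational problems for
Riemannian functionals and arithmetic groups}, Publ. Math. IH\'ES 92 (2000).

\bibitem[Sc]{Sc} P.~Scott, \emph{The geometries of 3-manifolds}, Bull. London
Math. Soc. 15 (1983).

\bibitem[Vi]{Vi} C.~Vizman, \emph{Lichnerowicz cocycles and central Lie group
extensions}, arXiv:1008.0106.

\end{thebibliography}

\end{document}
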